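\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\E}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\rank}{rank}

\title{Almost Stable Matching with One Round of Interviews\\ and Arbitrary Priors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A matching is interim stable if matched pairs have interviewed and no two agents prefer each other given what they have learned. Short interview lists are known to suffice when agents share their prior rankings, or when priors are identically distributed within tiers. Whether they suffice in general markets has been open.

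We settle this question for interviews that are booked in advance and for almost interim stability, which allows a small fraction of the agents to be set aside. Suppose that interview outcomes are independent across pairs and that each interview meets the expectations of both sides with constant probability. Then, for arbitrary priors, $O(1/\eps^2)$ interviews per agent yield a matching that is interim stable after removing an $\eps$ fraction of the agents. The bound does not depend on the size of the market.

The exponent is optimal. There are markets with i.i.d.\ uniform interview shocks in which every non-adaptive algorithm needs $\eps^{-2+o(1)}$ interviews per agent, even on average.
\end{abstract}

\section{Introduction}

A doctor and a hospital usually meet before they agree to match. These meetings are costly, and in a seasonal market they are booked before any of their outcomes is known. A clearinghouse would like to give every participant a short list of meetings such that, whatever is learned, no two participants regret a meeting that did not take place.

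Ashlagi, Chen, Roghani and Saberi \cite{ACRS} study this goal through \emph{interim stability}. An agent values a partner at a prior estimate until the two interview, and at the revealed utility afterwards. Only pairs that have interviewed can match, but any pair can block. When all agents on a side share their priors, they find an interim stable matching adaptively with $O(\log^2 n)$ interviews per agent. In tiered markets they do so non-adaptively with $O(\log^3 n)$. Allman, Ashlagi, Saberi and Yu \cite{AASY} allow idiosyncratic priors that are i.i.d.\ within tiers. They show that $\omega(1)$ interviews per agent give \emph{almost} interim stability, that is, interim stability after a vanishing fraction of the agents is removed.

These results depend on the symmetry of the market, which tells the designer roughly where every agent will end up. Priors shaped by geography, specialty or personal ties need not have any symmetry. Babaioff, Gil and Romm \cite{BGR} ask whether a linear number of interviews suffices in general instances, and whether few rounds suffice in more general environments. To our knowledge, no subquadratic bound on the number of interviews has been published for arbitrary priors, under either notion of stability.

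This paper answers both questions for almost interim stability, with a single batch of interviews and a constant number per agent. It also determines the optimal trade-off: with $d$ interviews per agent, the fraction of agents that must be removed in the worst case is $d^{-1/2+o(1)}$.

The questions in \cite{BGR} are posed for exact interim stability and allow adaptivity, and we do not resolve that version. Our general upper bound concerns the number of interviews. It uses a fixed-point theorem to choose them, and we prove a polynomial running time only in a special case (Section~\ref{sec:ext}).

\subsection{Approach}

\paragraph{Non-adaptive algorithm:} Let $n$ be the total number of agents. Suppose every interview leaves both participants at least as interested as before with probability at least $q$. Independent symmetric shocks give $q=1/4$.

\begin{theorem*}[See Theorem~\ref{thm:upper}]
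In every market there is a non-adaptive schedule with at most $d$ interviews per agent that yields an interim stable matching after removing at most $6n/\sqrt{qd}$ agents in expectation.
\end{theorem*}

We start from the key idea of \cite{ACRS}. An interview that goes well for both sides secures each of them at least their prior utility, so a short \emph{window} of candidates gives an agent enough chances to become immune to everyone below it. In \cite{ACRS} the common ranking says where to put the windows. With arbitrary priors there is no such guide, so we place them by a fixed point. Every agent makes its window as demanding as it can, subject to a small probability $\delta$ of staying unmatched.

It remains to see why this schedule is sparse. Two agents who interview are each unmatched with probability at least $\delta$. If these events were independent, both would be unmatched with probability $\delta^2$. By the idea above, an unmatched agent rarely has many unmatched interview partners, so there could be only $O(n/(q\delta^2))$ interviews. The events are not independent, and a single interview can change the partner of every agent. The \emph{set of unmatched agents}, however, changes very little. We use this to show that the covariances of these events, summed in absolute value over all pairs, are at most $n$.

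\paragraph{Lower bound:} The square root cannot be improved.

\begin{theorem*}[See Theorem~\ref{thm:lower}]
There are markets with i.i.d.\ uniform shocks in which every non-adaptive algorithm with $d$ interviews per agent on average must remove $n\,d^{-1/2-o(1)}$ agents in expectation.
\end{theorem*}

The construction nests cyclic markets inside one another. At every level, a sum of independent interview outcomes decides how far the cycle rotates. An agent's partner is then spread over many candidates, and the designer can steer a rotation only by removing roughly as many agents as the standard deviation of that sum.

\subsection{Related literature}

The closest works are \cite{ACRS,AASY,BGR}. The algorithms of \cite{BGR} are adaptive and exactly interim stable, and they use a linear number of interviews when agents on one side are ex-ante indifferent. In its symmetric setting, \cite{AASY} obtains two properties that we do not: the interviews arise from decentralized signals, and every stable matching of the interview graph is almost interim stable. Our schedule is centralized, and our clearing stage truncates preference lists.

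Individual utility benchmarks appear in the work of Lee \cite{Lee} and of Agarwal and Cole \cite{AC} on markets with public ratings and private noise. Cole and Jangir \cite{CJ} bound non-match rates in a version of that model with constantly many interviews. In these papers the benchmarks are read off the public ratings. Ours are closer to the market-clearing cutoffs of Azevedo and Leshno \cite{AL}, although our market is finite and every agent has a single partner.

Our question is the analogue for stability of the stochastic matching problem, in which a sparse set of queries must preserve a large matching of a random subgraph \cite{BDH,ABGR,Beh}. Controlling correlations between vertices is a central theme there as well. Azarmehr, Blum and Vakilian \cite{ABV} preserve a maximal matching by choosing vertices that will be matched and querying all edges that avoid them. Windows play a similar role here. Those problems let the algorithm choose freely among realized edges, whereas in ours the agents' preferences dictate the matching.

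We use several classical tools. The set of unmatched agents is the same in all stable matchings \cite{MW,GSo}, and the departure of an agent sets off a single chain of changes \cite{BRR}. The covariance bound is a vector form of the martingale proof of the Efron--Stein inequality \cite{ES}. The lower bound draws on recursive preference constructions in the style of Irving and Leather \cite{IL}, and on the strong effect of imbalance found by Ashlagi, Kanoria and Leshno \cite{AKL}.

\subsection{Our Model}

There is a set $A$ of applicants and a set $P$ of positions, with $n=|A|+|P|$. For agents $v$ and $w$ on opposite sides, $v$ has a \emph{prior utility} $u_{vw}$ for $w$, which is an arbitrary real number. If the two interview, the \emph{observed utility} of $v$ for $w$ is $u_{vw}+\xi_{vw}$. Otherwise it is $u_{vw}$. Being unmatched has utility $0$.

The shock vectors $(\xi_{ap},\xi_{pa})$ are independent across pairs $(a,p)\in A\times P$. Their distributions may differ from pair to pair. We assume only that, for some $q>0$ and every pair,
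\begin{equation}\label{eq:q}
\Pr[\xi_{ap}\ge 0\text{ and }\xi_{pa}\ge 0]\ \ge\ q .
\end{equation}
The designer knows the priors and the distributions. The models of \cite{ACRS,BGR} are special cases with $q=1/4$.

A pair \emph{blocks} a matching $\mu$ if both members have strictly higher observed utility for each other than for their outcomes in $\mu$. A matching is \emph{interim stable} if every matched pair has interviewed, no agent has negative utility, and no pair blocks. It is \emph{interim stable outside $Z$} if it matches no agent of $Z$ and is interim stable in the market without $Z$.

A \emph{non-adaptive algorithm} chooses a set $H\subseteq A\times P$ of interviews before seeing any shock. After the interviews, it outputs a set $Z$ of removed agents and a matching that is interim stable outside $Z$. If $H$ has maximum degree $d$, then it is a union of $d$ matchings. The interviews therefore fit into $d$ time slots, even if nobody can hold two at once.

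\section{A Non-Adaptive Algorithm for Arbitrary Priors}

\begin{theorem}\label{thm:upper}
Let $d\ge1$. In every market there are window sizes for which Algorithm~\ref{alg} gives each agent at most $d$ interviews and outputs a matching that is interim stable outside a set $Z$ with
\[
\E|Z|\le \frac{6n}{\sqrt{qd}}
\qquad\text{and}\qquad
\Pr\Big[|Z|>\frac{7n}{\sqrt{qd}}\Big]\le \exp\Big(-\frac{n}{2qd}\Big).
\]
\end{theorem}

We first describe the algorithm informally. Each agent names a number of favorite partners and gives up on the rest. Two agents interview if each has named the other. An agent then accepts only those partners who turned out at least as good as the best partner it gave up on. Agents who gave up on someone and end up unmatched are removed.

Formally, the \emph{list} of $v$ consists of the $\ell_v$ agents $w$ with $u_{vw}>0$, in decreasing order of prior utility. All ties, here and below, are broken by one fixed order of the agents. Let $\rank_v(w)$ be the place of $w$ on this list, or $\infty$ if $w$ is not on it. For $k_v\in\{0,\dots,\ell_v\}$, the \emph{window} of $v$ is the set of the first $k_v$ agents on its list. The \emph{benchmark} $b_v$ is the prior utility of $v$ for the next agent on the list, and $b_v=0$ if $k_v=\ell_v$. Thus $b_v\ge0$, and
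\begin{equation}\label{eq:window}
u_{vw}\ge b_v \text{ for $w$ inside the window},\qquad
u_{vw}\le b_v \text{ for $w$ outside it}.
\end{equation}
Windows can be long even when the schedule is sparse. If rankings are common and the $i$th agent on each side has window size $i+s$, the interviews form the band $|i-j|\le s$. This is the kind of schedule used in \cite[Section 3.2]{ACRS}.

\begin{algorithm}[H]
\caption{Interviews from Windows}\label{alg}
\KwIn{a window size $k_v$ for every agent $v$}
Interview every pair whose members lie in each other's windows.\\
Call an interviewed pair \emph{admissible} if the observed utility of each member is at least that member's benchmark.\\
Let $G$ be the market of admissible pairs, ranked by observed utility.\\
Compute a stable matching $\mu$ of $G$ by deferred acceptance \cite{GS}.\\
\Return $\mu$ and $Z=\{v:\ v\text{ is unmatched and }k_v<\ell_v\}$.
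\end{algorithm}

\subsection{Analysis of Algorithm~\ref{alg}}

Stability holds for every choice of windows. The work lies in making both the degrees and $|Z|$ small.

\begin{claim}\label{clm:stable}
The matching $\mu$ is interim stable outside $Z$.
\end{claim}
\begin{proof}
Every $v\notin Z$ has utility at least $b_v\ge0$, since it is either matched through an admissible pair or unmatched with $b_v=0$. Consider a pair outside $Z$ that is not admissible. One of its members has observed utility for the other that is at most its benchmark. This holds by \eqref{eq:window} if the pair did not interview, and by the definition of admissibility if it did. So the pair does not block. Admissible pairs do not block because $\mu$ is stable in $G$.
\end{proof}

The next claim is classical \cite{MW,GSo,BRR}, and we include a proof in Appendix~\ref{app}. It applies to any market $G$ given by a bipartite graph of acceptable pairs and strict rankings.

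\begin{claim}\label{clm:one}
All stable matchings of $G$ leave the same set $U(G)$ of agents unmatched. For every agent $w$, the sets $U(G)$ and $U(G-w)$ differ in at most one element. If $w\in U(G)$, then $U(G-w)=U(G)\setminus\{w\}$.
\end{claim}

To apply a fixed-point theorem we allow fractional windows. Given $t\in\prod_v[0,\ell_v]$, round each $t_v$ independently to an adjacent integer $k_v$ so that $\E k_v=t_v$. Let $X_v$ be the indicator of $v\in U(G)$, and let $\pi_v=\pi_v(t)=\E X_v$. The expectation is over both the rounding and the shocks. Since $\Pr[k_v=k]=\max\{0,1-|t_v-k|\}$, each $\pi_v$ is continuous in $t$.

\begin{lemma}\label{lem:cov}
For every $t$, we have $\sum_{a\in A}\sum_{p\in P}|\Cov(X_a,X_p)|\le n$.
\end{lemma}
\begin{proof}
Group the randomness into $n$ independent variables, one per agent. The variable of a position $p$ is $k_p$. The variable of an applicant $a$ consists of $k_a$ and the shocks of all pairs that contain $a$. Changing the variable of $w$ does not change $G-w$. By Claim~\ref{clm:one}, it therefore changes the vector $X=(X_v)_v$ by at most $2$ in $\ell_1$ norm.

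Call these variables $\omega_1,\dots,\omega_n$ and define the vectors
\[
Y_i=\E[X\mid\omega_1,\dots,\omega_i]-\E[X\mid\omega_1,\dots,\omega_{i-1}].
\]
Each $Y_i$ is a conditional expectation of the change in $X$ caused by resampling $\omega_i$, so $\|Y_i\|_1\le2$. Martingale differences are orthogonal, which gives $\Cov(X_a,X_p)=\sum_i\E[Y_{i,a}Y_{i,p}]$. Hence
\[
\sum_{a,p}|\Cov(X_a,X_p)|
\le\sum_{i=1}^n\E\Big[\Big(\sum_a|Y_{i,a}|\Big)\Big(\sum_p|Y_{i,p}|\Big)\Big]
\le\sum_{i=1}^n\E\Big[\frac{\|Y_i\|_1^2}{4}\Big]\le n.\qedhere
\]
\end{proof}

Call $(a,p)$ a \emph{core pair} if $\rank_a(p)\le t_a$ and $\rank_p(a)\le t_p$, and let $C$ be the set of core pairs. A core pair interviews under every rounding. The next lemma is where we use the doubly positive interviews of \cite[Claim 2.1]{ACRS}.

\begin{lemma}\label{lem:core}
For every $t$, we have $\sum_{(a,p)\in C}\pi_a\pi_p\le 2n/q$.
\end{lemma}
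\begin{proof}
Fix an applicant $a$. Condition on all window sizes and on the shocks of all pairs that do not contain $a$. This determines $G-a$. Let $j$ be the number of core partners of $a$ in $U(G-a)$.

Suppose $X_a=1$. By Claim~\ref{clm:one}, exactly these $j$ core partners are unmatched in $G$. None of them forms an admissible pair with $a$, because such a pair would block. By \eqref{eq:q} and \eqref{eq:window}, each of the $j$ pairs is admissible with probability at least $q$, independently of the others. The conditional expectation of $X_a\sum_{p:(a,p)\in C}X_p$ is therefore at most $j(1-q)^j\le je^{-qj}\le1/q$.

Summing over $a$ gives $\sum_{(a,p)\in C}\E[X_aX_p]\le n/q$. Since $\pi_a\pi_p=\E[X_aX_p]-\Cov(X_a,X_p)$, Lemma~\ref{lem:cov} finishes the proof.
\end{proof}

We also need a continuous upper bound on the number of interviews of an agent. Define
\[
\phi_{vw}=\min\big\{1,\ \max\{0,\ t_v+2-\rank_v(w)\}\big\},
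\qquad
\Delta_v(t)=\sum_w\phi_{vw}\phi_{wv}.
\]
If $w$ is in the window of $v$ under some rounding, then $\rank_v(w)<t_v+1$, and so $\phi_{vw}=1$. Thus $v$ never has more than $\Delta_v$ interviews.

\begin{lemma}\label{lem:fixed}
Let $0<\delta\le1$ and $d\ge1$. There is a $t$ such that every agent $v$ satisfies $\pi_v\ge\delta$ and $\Delta_v\le d$, and also satisfies at least one of
\[
t_v=\ell_v,\qquad \pi_v=\delta,\qquad \Delta_v=d.
\]
\end{lemma}
\begin{proof}
Let $g_v(t)=\min\{\pi_v-\delta,\ d-\Delta_v\}$. Map $t$ to the vector whose coordinate $v$ is the point of $[0,\ell_v]$ nearest to $t_v+g_v(t)$. This map is continuous, so it has a fixed point $t$ by Brouwer's theorem.

At the fixed point, $g_v<0$ would force $t_v=0$. But $t_v=0$ gives $\pi_v=1$ and $\Delta_v\le1$, so that $g_v\ge0$. Hence $g_v\ge0$ for all $v$. Finally, $g_v>0$ forces $t_v=\ell_v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
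If $qd<4$, empty windows satisfy the theorem trivially. Otherwise set $\delta=2/\sqrt{qd}$ and take $t$ from Lemma~\ref{lem:fixed}. Under every rounding, each agent has at most $d$ interviews.

An agent with $t_v=\ell_v$ is never removed. Writing $S=\{v:\Delta_v=d\}$, we get
\[
\E|Z|\le\delta n+\sum_{v\in S}\pi_v .
\]
Call a pair $\{v,w\}$ \emph{marginal} if $t_v<\rank_v(w)<t_v+2$, or if the same holds with $v$ and $w$ exchanged. There are at most $2n$ marginal pairs. Every pair with $\phi_{vw}\phi_{wv}>0$ is a core pair or a marginal pair. Using $\pi_v\le1$ for marginal pairs, and $\pi_v\ge\delta$ and Lemma~\ref{lem:core} for core pairs,
\[
d\sum_{v\in S}\pi_v\le\sum_v\pi_v\Delta_v
\le\sum_{(a,p)\in C}(\pi_a+\pi_p)+4n
\le\frac2\delta\sum_{(a,p)\in C}\pi_a\pi_p+4n
\le\frac{4n}{\delta q}+4n .
\]
Therefore $\E|Z|\le\delta n+4n/(\delta qd)+4n/d$. Each of the three terms is at most $2n/\sqrt{qd}$.

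Now fix a rounding whose conditional expectation of $|Z|$ is at most $6n/\sqrt{qd}$. As in Lemma~\ref{lem:cov}, changing the shocks at one applicant changes $|Z|$ by at most $2$. McDiarmid's inequality \cite{McD} gives $\Pr[|Z|>\E|Z|+\lambda]\le\exp(-\lambda^2/(2n))$, and we take $\lambda=n/\sqrt{qd}$. Stability is Claim~\ref{clm:stable}.
\end{proof}

\subsection{Extension}\label{sec:ext}

Theorem~\ref{thm:upper} bounds the number of interviews of each agent and the total number of removals. The two roles can be exchanged.

\begin{proposition}\label{prop:individual}
Let $0<\delta\le1$. In every market there is a randomized non-adaptive algorithm that conducts at most $2n/(q\delta^2)+n$ interviews and removes each agent with probability at most $\delta$.
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:fixed} with $d=n+1$, so that $\Delta_v=d$ is impossible, and keep the rounding random. Every agent with $t_v<\ell_v$ has $\pi_v=\delta$. Since all $\pi_v\ge\delta$, Lemma~\ref{lem:core} gives $|C|\le2n/(q\delta^2)$. Rounding up adds at most one agent to each window, and hence at most $n$ interviews.
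\end{proof}

Say that a market has \emph{veto interviews} if each interview either confirms both prior utilities or makes one of them negative. This is the edge-failure model of stochastic matching. In such markets a monotone process can replace Brouwer's theorem. The proof is in Appendix~\ref{app}.

\begin{proposition}\label{prop:veto}
Consider a market with veto interviews whose outcomes can be sampled, and let $1/\delta\ge2$ be an integer. In time polynomial in $n$ and $1/\delta$, one can compute fractional windows that, with probability at least $1-1/n$, have the following property. Algorithm~\ref{alg} conducts at most $2n/(q\delta^2)+n$ interviews and removes each agent with probability at most $2\delta$.
\end{proposition}

\section{A Lower Bound for Non-Adaptive Algorithms}

We now show that no schedule, whether or not it comes from windows, improves on the exponent in Theorem~\ref{thm:upper}. Two informal examples explain the construction.

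\subsection{Example 1: A Single Cycle}

Index $R$ applicants and $R$ positions by $\mathbb Z_R$, and say that applicant $i$ and position $j$ have \emph{shift} $j-i\bmod R$. Applicants prefer small shifts and positions prefer large ones. For every $\tau$, matching all pairs of shift $\tau$ is stable, so a designer can choose one shift and interview only those pairs.

To take this choice away, add surplus applicants, and insert extra positions, called \emph{shelters}, between consecutive shifts on the applicants' lists. The surplus pushes everyone to larger shifts until it finds open shelters. Now let $M$ interviews act as fair coins, each of which may close the next shelter. The number of closed shelters fluctuates by about $\sqrt M$, and it determines the shift. Removing far fewer than $\sqrt M$ agents is not enough to control it.

\subsection{Example 2: A Cycle of Cycles}

One cycle is not enough, because the $\sqrt M$ relevant shelters must be divided among the possible shifts. So we replace every agent by a group. The outer cycle decides which group of applicants meets which group of positions. Inside each pair of groups, a smaller copy of the construction uses fresh coins. After $L$ levels, the address of an agent's partner consists of $L$ independent random digits.

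Each group of applicants will be slightly larger than the group of positions it meets. This keeps a few removals in one group from disturbing the others.

\subsection{The General Construction}

Fix an integer $L\ge1$ and let $r=2^L$, $R=r^2$ and $B=R^L$. Take two complete $R$-ary trees of height $L$. We write $x$ for a node of the applicant tree and $y$ for a node of the position tree. The children of $x$ are $x_i$ for $i\in\mathbb Z_R$, and similarly for $y$. Leaves have height $0$. For $h\ge1$ let
\[
m_h=4r^{h+2},\qquad M_h=(Rm_h)^2=16r^{2h+8}.
\]

\paragraph{Agents.} A leaf $x$ owns a \emph{main applicant} $a_x$ and $r$ applicants called \emph{guards}. A leaf $y$ owns a \emph{main position} $p_y$. A node $x$ of height $h\ge1$ owns $M_h+r^{h+1}-r^{h+2}$ guards.

A node $y$ of height $h\ge1$ owns \emph{shelters} $s_1,\dots,s_{M_h}$ and \emph{spares} $f_1,\dots,f_{M_h}$, all of which are positions. It also owns $M_h$ \emph{coins}. Coin $j$ consists of two applicants $c_j,c_j'$ and one position $g_j$. For $\tau\in\{0,\dots,R-1\}$, shelter $s_k$ has \emph{class} $\tau$ if $\tau m_h<k-M_h/2\le(\tau+1)m_h$. The other shelters have no class.

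Let $A(x)$ be the set of applicants owned by $x$ or its descendants. Let $T(y)$ be the set of all agents owned by $y$ or its descendants, and let $P(y)\subseteq T(y)$ consist of the main positions, shelters and spares. The total number of agents is at most
\begin{equation}\label{eq:size}
(r+2)B+\sum_{h=1}^LR^{L-h}\cdot6M_h\ \le\ 100Lr^8B .
\end{equation}

\paragraph{Local pairs.} The following pairs among the agents owned by one node $y$ are called \emph{local}.
\begin{itemize}
\item Applicant $c_j$ ranks $g_j,s_1,s_2,\dots,s_{M_h}$. Applicant $c_j'$ ranks $g_j,f_j$.
\item Every shelter ranks $c_1,\dots,c_{M_h}$. The only local partner of $f_j$ is $c_j'$.
\item Position $g_j$ has equal prior utilities for $c_j$ and $c_j'$.
\end{itemize}

\paragraph{Rankings between the trees.} For nodes $x,y$ of equal height we define rankings between $A(x)$ and $P(y)$ recursively. At height $0$, the position $p_y$ ranks $a_x$ first.

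At height $h\ge1$, call the members of the sets $A(x_i)$ \emph{inner applicants} and the members of the sets $P(y_j)$ \emph{inner positions}. A pair in $A(x_i)\times P(y_j)$ has \emph{shift} $j-i\bmod R$, taken in $\{0,\dots,R-1\}$. Between $A(x_i)$ and $P(y_j)$ we use the recursive rankings. In addition:
\begin{itemize}
\item An inner applicant ranks the inner positions of shift $0$, then the class-$0$ shelters of $y$, then the inner positions of shift $1$, then the class-$1$ shelters, and so on. The remaining positions owned by $y$ come last.
\item An inner position ranks the inner applicants in decreasing order of shift.
\item Every position in $P(y)$ ranks the guards owned by $x$ below all inner applicants.
\end{itemize}
Comparisons that are not specified are fixed arbitrarily.

In the full market, every agent ranks its local partners first. Next come its partners under the rankings for the two roots, if it has any, and then everyone else. We realize these rankings by prior utilities that are positive multiples of $3$, with no ties except the one at each $g_j$. All shocks are independent and uniform on $[-1,1]$. Thus all observed utilities are positive, and interviews affect only the comparisons between $c_j$ and $c_j'$ at $g_j$.

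\paragraph{Coins.} Fix a schedule $H$. Coin $j$ shows \emph{heads} if $g_j$ has higher observed utility for $c_j'$ than for $c_j$. Almost surely, a tie occurs only if $g_j$ interviews neither of them. In that case we break it with an auxiliary fair coin. This does not affect stability, since $g_j$ can then be matched to neither. By symmetry of the shocks, the coins are independent and fair for every $H$.

Let $D_y$ be the number of heads among the coins owned by $y$. A node $y$ of height $h\ge1$ \emph{points to} $\tau\in\{0,\dots,R-1\}$ if
\[
m_h/4\ \le\ D_y-M_h/2-\tau m_h\ \le\ m_h/2 .
\]
These are at least $m_h/4$ values of $D_y$, all within $Rm_h=\sqrt{M_h}$ of its mean. By Stirling's formula each has probability $\Omega(1/\sqrt{M_h})$. So there is an absolute constant $\gamma\in(0,1)$ such that, for every $y$ and $\tau$,
\begin{equation}\label{eq:point}
\Pr[y\text{ points to }\tau]\ge\gamma/R .
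\end{equation}

Now fix the outcomes, a set $Z$, and a matching $\mu$ that is interim stable outside $Z$. A position of $P(y)\setminus Z$ is \emph{available} if $\mu$ does not match it through a local pair. Let $P'(y)$ be the set of available positions in $P(y)$, and let
\[
A'(x)=A(x)\setminus Z,\qquad z(x,y)=|Z\cap(A(x)\cup T(y))| .
\]

\begin{claim}\label{clm:count}
Let $x$ and $y$ have height $h$, and write $z=z(x,y)$.
\begin{enumerate}
\item[(a)] The difference $|A'(x)|-|P'(y)|$ is within $z$ of $r^{h+1}$.
\item[(b)] Suppose $h\ge1$, $y$ points to $\tau$, and $z<r^h$. Then no shelter of $y$ of class less than $\tau$ is available, and more than $r^{h+2}+z$ shelters of class $\tau$ are available.
\end{enumerate}
\end{claim}
\begin{proof}
Consider the market on $T(y)$ in which only local pairs are acceptable. Local partners are ranked first, so the local pairs of $\mu$ form a stable matching of this market with $Z$ removed.

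With nobody removed, the following matching is stable at each node of height $h'\ge1$. Every $g_j$ takes its favorite. The applicants $c_j$ of the coins showing heads take the first shelters, in order. The applicants $c_j'$ of the coins showing tails take their spares. Exactly $M_{h'}$ shelters and spares of that node remain unmatched. Let $P^0(y)$ be the set of unmatched positions in $P(y)$. By Claim~\ref{clm:one}, the sets $P'(y)$ and $P^0(y)$ differ in at most $|Z\cap T(y)|$ elements.

The surplus $|A(x)|-|P^0(y)|$ equals $r$ at height $0$. By induction, at height $h$ it equals
\[
R\cdot r^h+(M_h+r^{h+1}-r^{h+2})-M_h=r^{h+1}.
\]
This proves (a).

For (b), note that $2z<r^{h+2}$. At least $m_h/2=2r^{h+2}$ shelters of class $\tau$ lie in $P^0(y)$, so at least $2r^{h+2}-z>r^{h+2}+z$ are available. At least $m_h/4=r^{h+2}$ shelters of class $\tau$ lie outside $P^0(y)$. At most $z$ of these are removed and at most $z$ are available, so one of them is matched to some $c_j$. An available shelter of smaller class would block with that applicant.
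\end{proof}

Say that $\mu$ is \emph{stable on $(x,y)$} if its pairs in $A'(x)\times P'(y)$ form a stable matching of these two sets. Here agents whose partners lie elsewhere count as unmatched. The matching $\mu$ is stable on the pair of roots, because such agents rank their partners below the whole opposite set. The next lemma passes this property down the trees.

\begin{lemma}\label{lem:rigid}
Let $x$ and $y$ have height $h\ge1$. Suppose $\mu$ is stable on $(x,y)$, the node $y$ points to $\tau$, and $z(x,y)<r^h$. Then $\mu$ is stable on $(x_i,y_{i+\tau})$ for every $i\in\mathbb Z_R$.
\end{lemma}
\begin{proof}
We work in the market on $A'(x)$ and $P'(y)$. Let $z=z(x,y)$ and $e_i=|A'(x_i)|-|P'(y_{i+\tau})|$. Since $\sum_iz(x_i,y_{i+\tau})\le z$, Claim~\ref{clm:count}(a) gives
\[
e_i\ge r^h-z\ge1\quad\text{for all }i,\qquad\sum_ie_i\le r^{h+2}+z .
\]

Let $J$ be the set of indices $j$ such that some position in $P'(y_j)$ is not matched to an inner applicant at shift at least $\tau$. Take $j\in J$, such a position $p$, and any $a\in A'(x_{j-\tau})$. The position $p$ prefers $a$ to its outcome, so $a$ has a partner that it prefers to $p$. No shelter of class less than $\tau$ is available. Hence this partner lies in some $P'(y_{j'})$, at shift at most $\tau$. If the shift is $\tau$, then $j'=j$. If it is smaller, then $j'\in J$ by definition. So $\mu$ matches all of $\bigcup_{j\in J}A'(x_{j-\tau})$ into $\bigcup_{j\in J}P'(y_j)$. As every $e_i\ge1$, this forces $J=\emptyset$.

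Thus every inner position is matched to an inner applicant at shift at least $\tau$. Exactly $\sum_ie_i$ inner applicants are left over. By Claim~\ref{clm:count}(b), some available shelter of class $\tau$ is not matched to an inner applicant, and it prefers every inner applicant to its outcome. By stability, every inner applicant has a partner that it prefers to this shelter. That partner is an inner position at shift at most $\tau$ or a shelter of class $\tau$.

It follows that all inner positions are matched at shift exactly $\tau$. The remaining inner applicants hold shelters of class $\tau$, which they rank below all positions at shift $\tau$. A pair that blocks on $(x_i,y_{i+\tau})$ would therefore also block on $(x,y)$.
\end{proof}

Define \emph{aligned} pairs of nodes as follows. The two roots are aligned. If $(x,y)$ is aligned and $y$ points to $\tau$, then $(x_i,y_{i+\tau})$ is aligned for every $i$. Each node belongs to at most one aligned pair, and alignment depends only on the coins.

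\begin{lemma}\label{lem:missed}
At most $2r^L|Z|$ aligned pairs of leaves $(x,y)$ have $(a_x,p_y)\notin H$.
\end{lemma}
\begin{proof}
Call an aligned pair $(x,y)$ of height $h$ \emph{damaged} if $z(x,y)\ge r^h$. The sets $A(x)\cup T(y)$ of the aligned pairs of height $h$ are disjoint, so at most $|Z|/r^h$ of these pairs are damaged. Each has at most $r^{2h}$ aligned pairs of leaves below it. In total, at most $|Z|\sum_{h=0}^Lr^h\le2r^L|Z|$ aligned pairs of leaves are damaged or lie below a damaged pair.

Let $(x,y)$ be any other aligned pair of leaves. By Lemma~\ref{lem:rigid} and induction from the roots, $\mu$ is stable on $(x,y)$. Also $z(x,y)=0$, so $a_x\in A'(x)$ and $P'(y)=\{p_y\}$. Since $p_y$ ranks $a_x$ first in $A(x)$, the two are matched. Hence they have interviewed.
\end{proof}

\begin{theorem}\label{thm:lower}
For every $d\ge2$ there are arbitrarily large markets, with shocks i.i.d.\ uniform on $[-1,1]$, in which every non-adaptive algorithm with at most $dn$ interviews in total has
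\[
\E|Z|\ \ge\ \frac{n}{\sqrt d}\cdot2^{-O(\sqrt{\log d})}.
\]
The smallest of these markets has $n=d\cdot2^{O(\sqrt{\log d})}$ agents.
\end{theorem}
\begin{proof}
Recall that $r=2^L$ and $B=2^{2L^2}$. Let $L$ be the least positive integer with $B\ge200Lr^8d$. By minimality, $L=O(\sqrt{\log d})$ and $B\le d\cdot2^{O(L)}$. Take any number $K\ge1$ of copies of the construction, with agents from other copies ranked last. The preceding lemmas hold in each copy.

By \eqref{eq:size}, $n\le100KLr^8B$, so $|H|\le dn\le KB^2/2$. There are $KB^2$ pairs $(a_x,p_y)$ within copies, and at least half of them are not in $H$. A given pair of leaves is aligned exactly when each of the $L$ ancestors of $y$ points to a prescribed value. These nodes own disjoint sets of coins. By \eqref{eq:point}, the pair is aligned with probability at least $(\gamma/R)^L=\gamma^L/B$.

Summing Lemma~\ref{lem:missed} over the copies and taking expectations gives $2r^L\,\E|Z|\ge KB\gamma^L/2$. Since $r^L=\sqrt B$,
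\[
\E|Z|\ \ge\ \frac{K\gamma^L\sqrt B}{4}\ \ge\ \frac{n\,\gamma^L}{400Lr^8\sqrt B}\ \ge\ \frac{n}{\sqrt d}\cdot2^{-O(L)} .
\]
For a randomized algorithm, condition on $H$. Taking $K=1$ gives the last statement.
\end{proof}

\section{Conclusion}

Symmetric priors are not needed for short interview lists. If each interview has a constant chance of going well for both sides, then in every market a single batch of $O(1/\eps^2)$ interviews per agent gives interim stability outside an $\eps$ fraction of the agents. The exponent $2$ is optimal. Some removals are unavoidable: by Theorem~\ref{thm:lower} with a single copy, even $n^{1-o(1)}$ non-adaptive interviews per agent can leave $n^{1/2-o(1)}$ agents to be removed.

Our bounds differ by a factor $2^{O(\sqrt{\log d})}$. We also do not know whether suitable windows can be found in polynomial time when interviews can raise utilities. In that case enlarging a window may insert a partner at the top of an agent's ranking, which breaks the monotonicity behind Proposition~\ref{prop:veto}. Finally, the designer here knows the priors, and we have not studied the agents' incentives to report them.

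\begin{thebibliography}{99}\small
\bibitem{AC} I.~Agarwal and R.~Cole. Stable matching: Choosing which proposals to make. arXiv:2204.04162.
\bibitem{AASY} M.~Allman, I.~Ashlagi, A.~Saberi, and S.~H. Yu. From signaling to interviews in random matching markets. STOC 2025. arXiv:2501.14159.
\bibitem{ACRS} I.~Ashlagi, J.~Chen, M.~Roghani, and A.~Saberi. Stable matching with interviews. ITCS 2025. arXiv:2501.12503.
\bibitem{AKL} I.~Ashlagi, Y.~Kanoria, and J.~D. Leshno. Unbalanced random matching markets: The stark effect of competition. \emph{Journal of Political Economy}, 2017.
\bibitem{ABGR} A.~Azarmehr, S.~Behnezhad, A.~Ghafari, and R.~Rubinfeld. Stochastic matching via in-n-out local computation algorithms. arXiv:2411.08805.
\bibitem{ABV} A.~Azarmehr, A.~Blum, and A.~Vakilian. Stochastic matchings and maximality. arXiv:2612.09257.
\bibitem{AL} E.~M. Azevedo and J.~D. Leshno. A supply and demand framework for two-sided matching markets. \emph{Journal of Political Economy}, 2016.
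\bibitem{BGR} M.~Babaioff, R.~Gil, and A.~Romm. Efficient interview scheduling for stable matching. arXiv:2602.20358.
\bibitem{Beh} S.~Behnezhad. Stochastic matching with polynomial degree. arXiv:2611.03367.
\bibitem{BDH} S.~Behnezhad, M.~Derakhshan, and M.~Hajiaghayi. Stochastic matching with few queries: $(1-\eps)$ approximation. STOC 2020.
\bibitem{BRR} Y.~Blum, A.~E. Roth, and U.~G. Rothblum. Vacancy chains and equilibration in senior-level labor markets. \emph{Journal of Economic Theory}, 1997.
\bibitem{CJ} R.~Cole and P.~Jangir. Distributed interview selection for stable matching in large random markets. arXiv:2506.19345.
\bibitem{ES} B.~Efron and C.~Stein. The jackknife estimate of variance. \emph{Annals of Statistics}, 1981.
\bibitem{GS} D.~Gale and L.~S. Shapley. College admissions and the stability of marriage. \emph{American Mathematical Monthly}, 1962.
\bibitem{GSo} D.~Gale and M.~Sotomayor. Some remarks on the stable matching problem. \emph{Discrete Applied Mathematics}, 1985.
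\bibitem{IL} R.~W. Irving and P.~Leather. The complexity of counting stable marriages. \emph{SIAM Journal on Computing}, 1986.
\bibitem{Lee} S.~Lee. Incentive compatibility of large centralized matching markets. \emph{Review of Economic Studies}, 2016.
\bibitem{McD} C.~McDiarmid. On the method of bounded differences. \emph{Surveys in Combinatorics}, 1989.
\bibitem{MW} D.~G. McVitie and L.~B. Wilson. Stable marriage assignment for unequal sets. \emph{BIT}, 1970.
\end{thebibliography}

\appendix
\section{Deferred Proofs}\label{app}

\begin{proof}[Proof of Claim~\ref{clm:one}]
Let $\mu$ be stable in $G$, and let $\mu'$ be stable in $G$ or in $G-w$. Their symmetric difference consists of alternating paths and cycles. The agents matched in exactly one of the two matchings are the endpoints of the paths.

Suppose some path $v_0,\dots,v_k$ lies entirely in both markets. We show by induction that, for $1\le i\le k$, the agent $v_{i-1}$ prefers $v_i$ to its outcome in the matching that omits $\{v_{i-1},v_i\}$. For $i=1$ this holds because $v_0$ is unmatched in that matching. If it holds for $i$, then stability of that matching gives $v_i$ a partner there whom it prefers to $v_{i-1}$. This partner is the next agent on the path. For $i=k$ there is no next agent, a contradiction.

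So there are no paths when $\mu'$ is stable in $G$, and $U(G)$ is well defined. When $\mu'$ is stable in $G-w$, the only possible path has $w$ as an endpoint. If $w$ is matched in $\mu$, the sets $U(G)$ and $U(G-w)$ differ only at the other endpoint. If $w$ is unmatched, there is no path, and they differ only at $w$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:veto}]
With veto interviews, the admissible pairs are the confirmed pairs that lie in both windows. Increasing $k_v$ therefore only appends partners to the bottom of the ranking of $v$ in $G$. Run deferred acceptance with the side of $v$ proposing, and resume it after appending. Matched agents on the opposite side stay matched, and unmatched agents other than $v$ on its own side stay unmatched. Hence increasing $t_v$ weakly decreases $\pi_w$ for $w$ on the opposite side, and weakly increases $\pi_w$ for $w\ne v$ on the same side. Also, moving $t_v$ by $\delta/4$ changes $\pi_v$ by at most $\delta/4$.

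Start with $t_a=0$ for all applicants and $t_p=\ell_p$ for all positions. In each step, estimate every $\pi_v$ to within $\delta/4$ by sampling, and make one of the following moves if possible.
\begin{itemize}
\item If an applicant with $t_a<\ell_a$ has estimate above $3\delta/2$, increase $t_a$ by $\delta/4$.
\item If a position with $t_p>0$ has estimate below $3\delta/2$, decrease $t_p$ by $\delta/4$.
\end{itemize}
There are $O(n^2/\delta)$ steps. By Hoeffding's inequality, $O(\delta^{-2}\log(n/\delta))$ samples per step make all estimates accurate with probability at least $1-1/n$. Assume that they are.

Every applicant has $\pi_a\ge\delta$ throughout. This holds initially and just after each of its own moves, and the moves of other agents can only increase $\pi_a$. Similarly, every position that has moved has $\pi_p\le2\delta$, since this holds just after each of its own moves and other moves can only decrease $\pi_p$.

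At termination, applicants with $t_a<\ell_a$ have $\pi_a\le2\delta$. All positions have $\pi_p\ge\delta$, including those with $t_p=0$, for which $\pi_p=1$. So every agent has $\pi_v\ge\delta$, and every agent with $t_v<\ell_v$ has $\pi_v\le2\delta$. The bound on the number of interviews follows from Lemma~\ref{lem:core}, as in Proposition~\ref{prop:individual}.
\end{proof}

\end{document}
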